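\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title{On the extreme values and the low moments of \\
$\Delta(x)$ and $E(x)$ in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Delta(x)$ and $E(x)$ be the error terms in the divisor problem
and in the mean square formula for $\zeta(s)$. We prove an
$\Omega_+$-result for $\Delta(x+U)-\Delta(x)$ whose size is
conjecturally sharp for all $x^{\eps}\le U\le x^{1/2}(\log x)^{-1/2-\eps}$.
It is $\sqrt U\log^2x$ when $U$ is a fixed power of $x$, and it exceeds
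the Gaussian prediction by an unbounded factor when $U=x^{1/2-o(1)}$.
We prove the matching two-sided estimate for the tail of the limiting
distribution. We also determine the exponent of every moment of order
$p\le2$ of the increments of $\Delta$ and $E$ in Jutila's full range
$T^\eps\le U\le T^{1/2-\eps}$, and its exact order for $U\le T^{1/4-\eps}$.
\end{abstract}

%************************* section 1 *************************

\section{Introduction}

Write $d(n)$ for the number of divisors of $n$ and $\gamma$ for Euler's
constant, and put
\begin{align*}
\Delta(x)&=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),\\
E(x)&=\int_0^x|\zeta(\tfrac12+it)|^2dt-x\Big(\log\frac x{2\pi}+2\gamma-1\Big).
\end{align*}
Both functions are expected to be $O(x^{1/4+\eps})$. In the other
direction, Lamzouri \cite{L2}, sharpening a theorem of Soundararajan
\cite{S}, recently proved
\begin{equation}\label{lam}
\Delta(x)=\Omega_+\big((x\log x)^{1/4}(\log\log x)^{\frac34(2^{4/3}-1)}\big).
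\end{equation}
This is believed to be the true maximal order, because it agrees with
the tail of the limiting distribution of $x^{-1/4}\Delta(x)$
(see \cite{HB,L1}).

From now on $\cE$ stands for either $\Delta$ or $E$. The study of
$\cE$ in short intervals began with Jutila \cite{J}. His mean square
formulas give
\begin{equation}\label{jut}
\int_T^{T+H}(\cE(x+U)-\cE(x))^2dx\asymp HU\log^3\frac{\sqrt T}U
\end{equation}
for $T^\eps\le U\le\frac12\sqrt T$ and $T^{1+\eps}/U\le H\le T$.
He conjectured that
\begin{equation}\label{conj}
\cE(x+U)-\cE(x)\ll x^\eps\sqrt U,\qquad
\int_T^{2T}(\cE(x+U)-\cE(x))^4dx\ll T^{1+\eps}U^2
\end{equation}
for $T^\eps\le U\le T^{1/2-\eps}$ and $x\asymp T$, and he asked about
moments of other orders.

Progress beyond the mean square has concerned large $U$. Ivi\'c
\cite{I2} proved the second estimate in \eqref{conj} for $U\gg T^{3/8}$,
and Tanigawa and Zhai \cite{TZ} found an asymptotic formula for
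$U\gg T^{3/7}$. Lester and Yesha \cite{LY} showed that the increments
of $\Delta$ are asymptotically Gaussian for $U\asymp\sqrt T/L$, where
$L\to\infty$ and $\log L=o(\log T)$. Further upper bounds are in
\cite{IZ}. The best lower bound for general $U$ appears to be the
consequence of the mean square noted by Ivi\'c \cite{I2},
\begin{equation}\label{ivic}
\cE(x+U)-\cE(x)=\Omega\big(\sqrt U\log^{3/2}(\sqrt x/U)\big).
\end{equation}

Two questions remain. The first is what should replace the factor
$x^\eps$ in the pointwise conjecture, that is, what the analogue of
\eqref{lam} is. The second is whether \eqref{jut} reflects the usual
size of the increments. For small $U$ the trivial bound $O(UT^\eps)$
does not prevent the whole of \eqref{jut} from coming from a set of
density about $1/U$. In this paper we prove the conjecturally sharp
lower bound in the first question, and we exclude concentration of
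\eqref{jut} on any set of density $T^{-c}$. The upper bounds
\eqref{conj} remain open, and we make no progress on them.

\medskip

\noindent{\bf Notation.} $\eps>0$ is small and fixed, and $\eta>0$ is
sufficiently small in terms of $\eps$. Implied constants may depend on
$\eps$, $\eta$ and the order of the moment. The letter $s$ always
denotes a squarefree positive integer. We write $e(z)=e^{2\pi iz}$,
$\|z\|$ for the distance from $z$ to the nearest integer, and
$\omega(n)$ for the number of distinct prime factors of $n$.

%************************* section 2 *************************

\section{Main results}

Our first theorem is the short interval counterpart of \eqref{lam}.

\begin{thm}
Let $T$ be large and $(\log T)^{1/2+\eps}\le L\le T^{1/2-\eps}$.
There is an $x\in[T^{1/2},T]$ such that, with $U=\sqrt x/L$,
\begin{equation}\label{main}
\Delta(x+U)-\Delta(x)\gg\sqrt U\,(\log T)^{1/2}(\log L)^{3/2}
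\Big(\log\frac{\log T}{\log L}\Big)^{3/2}.
\end{equation}
\end{thm}

For fixed $L$ and $U=\sqrt x/L$, the quantity
$(\Delta(x+U)-\Delta(x))/\sqrt U$, with $x$ uniform in $[T,2T]$, has a
limiting distribution $\mu_L$ as $T\to\infty$. Its variance is
$\asymp\log^3L$.

\begin{thm}
Let $L$ be large and $\log^2L\le V\le L^{1-\eps}$. Then
\begin{equation}\label{tail}
-\log\mu_L\big((V,\infty)\big)\asymp
\frac{V^2}{\log^3L\;\log^3(2V/\log^2L)} .
\end{equation}
\end{thm}

\noindent{\bf Remark 1.} The right side of \eqref{tail} has order
$\log T$ exactly when $V$ has the order of the factor multiplying
$\sqrt U$ in \eqref{main}. The heuristic of \cite{S,L1} therefore
suggests that \eqref{main} is the true maximal order. We do not prove
the corresponding upper bound.

\smallskip

\noindent{\bf Remark 2.} A Gaussian tail would give \eqref{main}
without its last factor. That factor is unbounded when
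$\log L=o(\log T)$, which is the range of the central limit theorem of
\cite{LY}. By Theorem 2, the right tail is heavier than Gaussian beyond
about $\sqrt{\log L}$ standard deviations.

\smallskip

When $U$ is a power of $T$, large values occur in every interval to
which \eqref{jut} applies.

\begin{thm}
Let $T$ be large, $T^\eps\le U\le T^{1/2-\eps}$ and $H\ge T^{1+\eps}/U$.
Then
$$
\sup_{T\le x\le T+H}\big(\Delta(x+U)-\Delta(x)\big)\gg\sqrt U\log^2T .
$$
The same holds for $E$ if also $U\ge T^{1/3+\eps}$.
\end{thm}

\begin{cor}
For fixed $0<\theta<1/2$ we have
$$
\Delta(x+x^\theta)-\Delta(x)=\Omega_+(x^{\theta/2}\log^2x).
$$
The same holds for $E$ if $1/3<\theta<1/2$.
\end{cor}

This improves \eqref{ivic} by a factor $(\log x)^{1/2}$ and fixes the
sign. Our last theorem concerns the usual size.

\begin{thm}
Let $0<p\le2$ be fixed and $T^\eps\le U\le T^{1/2-\eps}$. Then
\begin{equation}\label{low}
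T^{1-\eps}U^{p/2}\ll\int_T^{2T}|\cE(x+U)-\cE(x)|^pdx\ll TU^{p/2}\log^{3p/2}T .
\end{equation}
If $U\le T^{1/4-\eps}$, the integral is $\asymp TU^{p/2}\log^{3p/2}T$.
\end{thm}

\begin{cor}
Let $T$ be large and $T^\eps\le U\le T^{1/4-\eps}$. There is a
$c=c(\eps)>0$ such that each of the two inequalities
$$
\pm(\cE(x+U)-\cE(x))\ge c\sqrt U\log^{3/2}T
$$
holds on a subset of $[T,2T]$ of measure at least $cT$.
\end{cor}

\noindent{\bf Remark 3.} Theorems 1--3 rest on one observation. In
Voronoi's formula the frequencies $\sqrt{sm^2}$ with a given $s$ are
commensurable. Aligning all of them costs only a power of $L$, and in a
short interval it gains a factor $\log^2L$. For $s=1$ this reflects the
classical fact that $d(k^2-a^2)$ has mean order $\log^2k$
(cf.\ \cite{Ho}). The grouping by $s$ is Heath-Brown's \cite{HB}. The
Gamma kernel in Section 6, and the use of \cite{BR} to select
frequencies, are taken from Lamzouri \cite{L2}.

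For Theorem 4 with $U\le T^{1/3}$ we test the increment against a
trigonometric polynomial with rational frequencies. Similar test
functions are used for primes in \cite{GY} and for variances in
\cite{HS}. This range meets the range $U\ge T^{1/3}$ in which Voronoi's
formula is effective.

%************************* section 3 *************************

\section{Some preliminary lemmas}

Put
$$
\Delta_N(x)=\frac{x^{1/4}}{\pi\sqrt2}\sum_{n\le N}\frac{d(n)}{n^{3/4}}
\cos\Big(4\pi\sqrt{nx}-\frac\pi4\Big),
$$
and let $\Delta^*_N(x)$ be the same sum with $(-1)^nd(n)$ in place of $d(n)$.

\begin{lem}\label{vor}
{\rm(i)} For $1\ll N\ll x$ we have
$\Delta(x)=\Delta_N(x)+O(x^{1/2+\eta}N^{-1/2})$.

{\rm(ii)} For $2\le N\le T^{1/3}$, both $\Delta(x)-\Delta_N(x)$ and
$E(x)-2\pi\Delta_N^*(x/2\pi)$ have square integral
$O(T^{3/2}N^{-1/2+\eta})$ over $[T,3T]$.
\end{lem}

\begin{proof}
For (i) see \cite[(3.17)]{I}. For (ii), apply (i) with length $T$ and
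square out the terms $N<n\le T$. The diagonal gives
$O(T^{3/2}N^{-1/2}\log^3N)$ and the rest $O(T^{1+\eta})$. The same
argument applies to
$\Delta^*(x)=\frac12\sum_{n\le4x}(-1)^nd(n)-x(\log x+2\gamma-1)$, by
\cite[(15.68)]{I}. Finally, Jutila \cite{J0} proved
$\int_0^T(E(x)-2\pi\Delta^*(x/2\pi))^2dx\ll T^{4/3}\log^3T$.
\end{proof}

\begin{lem}\label{atk}
Let $N\asymp t$ and $N'=t/2\pi+N/2-(N^2/4+Nt/2\pi)^{1/2}$. Then
\begin{align*}
E(t)={}&\Big(\frac{2t}\pi\Big)^{1/4}\sum_{n\le N}\frac{(-1)^nd(n)}{n^{3/4}}
\,\rho\Big(\frac nt\Big)\cos f(t,n)\\
&-2\sum_{n\le N'}\frac{d(n)}{\sqrt n\,\log(t/2\pi n)}
\cos\Big(t\log\frac t{2\pi n}-t+\frac\pi4\Big)+O(\log^2t),
\end{align*}
where $\rho$ is a fixed smooth function on $[0,\infty)$ with $\rho(0)=1$, and
$$
f(t,n)=2t\,{\rm arsinh}\sqrt{\pi n/2t}+\sqrt{2\pi nt+\pi^2n^2}-\pi/4 .
$$
\end{lem}

\begin{proof}
This is Atkinson's formula \cite[Chapter 15]{I}.
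\end{proof}

\begin{lem}\label{afe}
For $T<t<2T$ we have
$$
|\zeta(\tfrac12+it)|^2=2\sum_{m,n\ge1}\frac{(m/n)^{it}}{\sqrt{mn}}
W\Big(\frac{2\pi mn}t\Big)+O(T^{-2/3}),
$$
where $W$ is a fixed smooth function with $W(v)=1+O(v)$ and
$v^jW^{(j)}(v)\ll_{j,A}(1+v)^{-A}$ for all $j,A\ge0$.
\end{lem}

\begin{proof}
See Lemma 1 of \cite{BCR}.
\end{proof}

\begin{lem}\label{rs}
Let $\alpha\ne0,1$ be real and fixed. The number of solutions of
$|n_1^\alpha+n_2^\alpha-n_3^\alpha-n_4^\alpha|\le\delta N^\alpha$ with
$N<n_j\le2N$ is $O(N^{2+\eta}+\delta N^{4+\eta})$.
\end{lem}

\begin{proof}
This is Theorem 2 of Robert and Sargos \cite{RS}.
\end{proof}

\begin{lem}\label{maj}
For a finite sum with real $\lambda_n$, and an interval $I$ of length $Y$,
$$
\frac1Y\int_I\Big|\sum_nc_ne(\lambda_nx)\Big|^4dx\ll
\sum_{|\lambda_{n_1}+\lambda_{n_2}-\lambda_{n_3}-\lambda_{n_4}|\le1/Y}
|c_{n_1}c_{n_2}c_{n_3}c_{n_4}| .
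$$
\end{lem}

\begin{proof}
Majorize the indicator function of $I$ by a translate of
$3(\sin(\pi x/Y)/(\pi x/Y))^2$ and expand.
\end{proof}

\begin{lem}\label{br}
Let $B(z)$ be the number of $n\le z4^{\omega(n)}$. Then
$B(z)\sim c_0z\log^3z$ as $z\to\infty$, where $c_0>0$.
\end{lem}

\begin{proof}
Theorem 1 of \cite{BR} states that
$\#\{n:ng(n)\le z\}\sim c_0z(\log z)^{1/\kappa-1}$ for a positive
multiplicative $g$ which equals $\kappa$ at all primes and satisfies
$g(n)\gg n^{-1/16}$. Take $g(n)=4^{-\omega(n)}$.
\end{proof}

%************************* section 4 *************************

\section{Estimates of some special sums}

Fix an even Schwartz function $K\ge0$ with $\int K=1$ whose Fourier
transform $\widehat K$ is positive on $(-1,1)$ and zero elsewhere.
(Take for $\widehat K$ the convolution square of a suitable even bump
function.) For $L\ge2$ define
$$
b_n=\frac{\sqrt{2L}}\pi\frac{d(n)}{n^{3/4}}\sin\frac{\pi\sqrt n}L,\qquad
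a_n=b_n\widehat K\Big(\frac{\sqrt n}L\Big).
$$
Then $a_n\ge0$ for all $n$, $a_n=0$ for $n\ge L^2$, and
\begin{equation}\label{ab}
a_n\le|b_n|\ll\frac{\sqrt L\,d(n)}{n^{3/4}}\min\Big(1,\frac{\sqrt n}L\Big),
\qquad a_n\gg\frac{d(n)}L\quad(n\le L^2/4).
\end{equation}
Put $Q_s(M)=\sum_{m\le M}d(sm^2)$. Since $d(m^2)$ has Dirichlet series
$\zeta^3(w)/\zeta(2w)$, we have
\begin{equation}\label{q1}
Q_1(M)\asymp M\log^2(2M)\qquad(M\ge1).
\end{equation}

\begin{lem}\label{count}
Let $\cA(z)$ be the set of squarefree $s\le zd^2(s)$. For all $z>0$,
$$
|\cA(z)|\ll z\log^3(2+z),\qquad
\sum_{s\in\cA(z)}\frac{d(s)}{\sqrt s}\ll\sqrt z\log^3(2+z).
$$
For large $z$ we also have $|\cA(z)|\gg z\log^3z$.
\end{lem}

\begin{proof}
The set $\cA(z)$ is empty for small $z$, and $|\cA(z)|\le B(z)$. So
Lemma \ref{br} gives the first bound, and partial summation gives the
second.

Write each $n$ as $sq$ with $q$ squarefull and $(s,q)=1$. Then
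$B(z)\le\sum_q|\cA(z4^{\omega(q)}/q)|$. Here $4^{\omega(q)}\le q$, and
$\sum_q4^{\omega(q)}/q$ converges. By the first bound, the terms with
$q>q_0$ contribute at most $B(z)/2$ if $q_0$ is a large constant. Hence
$B(z)\le2q_0|\cA(z)|$.
\end{proof}

\begin{lem}\label{set}
There is a constant $S_0$ with the following property. If $L$ is large
and $S_0\le S\le L^{2-\eps}$, there is a set $\cS$ of at most $S$
squarefree numbers such that
$$
\Sigma(\cS):=\sum_{s\in\cS}\sum_{m\ge1}a_{sm^2}\gg(S\log^3S)^{1/2}\log^2L .
$$
\end{lem}

\begin{proof}
Checking prime powers, we find
$d(s)d(m^2)=\sum_{r\mid(s,m)}d(s(m/r)^2)$. Therefore, by \eqref{q1},
for any $r_0\ge1$ and $M\ge1$,
$$
d(s)Q_1(M)=\sum_{r\mid s}Q_s(M/r)\le r_0Q_s(M)+Cd(s)Q_1(M)\,\sigma(s),
$$
where $\sigma(s)=\sum_{r\mid s,\ r>r_0}1/r$ and $C$ is absolute.

Take $z=cS/\log^3S$, with $c$ so small that $|\cA(z)|\le S$. By Lemma
\ref{count},
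$$
\sum_{s\in\cA(z)}\sigma(s)\le\sum_{r>r_0}\frac1r\Big|\cA\Big(\frac{zd^2(r)}r\Big)\Big|
\ll|\cA(z)|\sum_{r>r_0}\frac{d^2(r)}{r^2}.
$$
So we can fix $r_0$ such that $\sigma(s)\le1/(2C)$ for at least half of
the $s\in\cA(z)$. Let $\cS$ be the set of these $s$. For $s\in\cS$ we
have $Q_s(M)\gg d(s)Q_1(M)$ and $s\le L^{2-\eps/2}$. By \eqref{ab},
$$
\sum_ma_{sm^2}\gg\frac1LQ_s\Big(\frac L{2\sqrt s}\Big)
\gg\frac{d(s)}{\sqrt s}\log^2L\ge\frac{\log^2L}{\sqrt z}.
$$
Since $|\cS|\gg z\log^3z$, the lemma follows.
\end{proof}

\begin{lem}\label{sq}
We have
$$
\sum_{m\ge1}a_{m^2}\gg\log^2L,\qquad
\sum_{n\text{ not a square}}\frac{a_n}{\|2\sqrt n\|}\ll L^{1+\eta}.
$$
\end{lem}

\begin{proof}
The first bound follows from \eqref{ab} and \eqref{q1}. For the second,
let $j\le2L+1$ be the integer nearest to $2\sqrt n$. Then
$\|2\sqrt n\|\gg|4n-j^2|/j$ and $0<|4n-j^2|\ll j$. Also
$a_n\ll L^{\eta/2}(Lj)^{-1/2}$. Hence the sum is
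$\ll L^{\eta/2-1/2}\sum_{j\le2L+1}j^{1/2}\log2j\ll L^{1+\eta}$.
\end{proof}

%************************* section 5 *************************

\section{Formulas for smoothed increments}

Let $h=1/(2L)$. For a function $F$ put
$$
\cM F(y)=\int_{|u|\le y^\eta}K(u)\big\{F(y+(u+\tfrac12)h)-F(y+(u-\tfrac12)h)\big\}du .
$$
Since $K\ge0$ and $\int K=1$, if $\cM F(y)>0$ there is a $z$ with
\begin{equation}\label{pick}
|z-y|\le y^\eta,\qquad F(z+h)-F(z)\ge\cM F(y).
\end{equation}
For any real $\phi$ we have
\begin{multline}\label{trig}
\cos\Big(4\pi\sqrt n\Big(v+\frac h2\Big)+\phi-\frac\pi4\Big)
-\cos\Big(4\pi\sqrt n\Big(v-\frac h2\Big)+\phi-\frac\pi4\Big)\\
=2\sin\frac{\pi\sqrt n}L\cos\Big(4\pi\sqrt n\,v+\phi+\frac\pi4\Big).
\end{multline}
Putting $v=y+uh$ and integrating against $K(u)$ over $\mathbb R$
replaces $v$ by $y$ and multiplies the right side by $\widehat K(\sqrt n/L)$.

\begin{lem}\label{smd}
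Let $2\le L\le y$ and $F(z)=\Delta(z^2)$. Then
$$
\cM F(y)=\sqrt{y/L}\,P(y)+O(y^{2\eta}),\qquad
P(y)=\sum_na_n\cos\Big(4\pi y\sqrt n+\frac\pi4\Big).
$$
\end{lem}

\begin{proof}
Use Lemma \ref{vor}(i) with $N=y^2$. The sum over $n$ is
$O(y^{1/2}\log y)$, so replacing the factor $\sqrt z$ by $\sqrt y$
costs $O(y^\eta\log y)$. Extending the integral over $u$ to $\mathbb R$
costs $O(1)$. Now apply \eqref{trig}.
\end{proof}

\begin{lem}\label{sme}
Let $y_0$ be large, $2\le L\le y_0^{1/3-\eps}$, $|y-y_0|\le Ly_0^{1/10}$
and $F(z)=E(2\pi z^2)$. There are real numbers $\phi_n\ll y_0^{-\eps}$
$(n<L^2)$, independent of $y$, such that
\begin{align*}
\cM F(y)&=2\pi\sqrt{y/L}\,(P^*(y)+O(1)),\\
P^*(y)&=\sum_n(-1)^na_n\cos\Big(4\pi y\sqrt n+\phi_n+\frac\pi4\Big).
\end{align*}
\end{lem}

\begin{proof}
Use Lemma \ref{atk} with $t=2\pi z^2$, $N=y_0^2$ and
$z=y+(u\pm\frac12)h$. As $u$ varies, $N'$ changes by $O(y^{1+\eta}/L)$,
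so we may freeze it at a cost $O(y^{2\eta})$.

As functions of $u$, the phases in the second sum have derivative
$\gg y/L$, and those in the first have derivative $\asymp\sqrt n/L$.
Each higher derivative is bounded by a constant times the first.
Repeated integration by parts therefore shows that the second sum, and
the terms $n>L^2y^\eta$ of the first, contribute $O(1)$.

For the remaining $n$ put
$\phi_n=f(2\pi y_0^2,n)-4\pi y_0\sqrt n+\pi/4\ll n^{3/2}/y_0$. Since
$$
\frac\partial{\partial z}f(2\pi z^2,n)=8\pi z\,{\rm arsinh}\frac{\sqrt n}{2z}
=4\pi\sqrt n+O(n^{3/2}z^{-2}),
$$
we have
$f(2\pi z^2,n)=4\pi z\sqrt n+\phi_n-\pi/4+O(n^{3/2}Ly_0^{-19/10})$.
Dropping this error and replacing $\rho(n/t)$ by $1$ costs
$O(\sqrt{y/L}\,L^5y_0^{-19/10+3\eta})=O(\sqrt{y/L})$. As
$(2t/\pi)^{1/4}=\sqrt{2z}$, we finish as in Lemma \ref{smd}.
\end{proof}

\begin{lem}\label{mean}
Let $L$ be large and $J\ge L^{1+\eta}$. Among any $J$ consecutive
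integers there is a $k$ with $P(k)\gg\log^2L$. The same holds for
$P^*(k+\frac14)$.
\end{lem}

\begin{proof}
Average over the $J$ integers. The term $n=m^2$ does not depend on $k$.
It equals $a_{m^2}\cos\frac\pi4$ in the first case and
$a_{m^2}\cos(\phi_{m^2}+\frac\pi4)$ in the second, so it is at least
$a_{m^2}/2$. Any other term has mean $O(a_nJ^{-1}\|2\sqrt n\|^{-1})$.
Now use Lemma \ref{sq}.
\end{proof}

%************************* section 6 *************************

\section{Proofs of Theorems 1 and 3}

\subsection{Proof of Theorem 1}

Let $\Lambda$ be the factor multiplying $\sqrt U$ in \eqref{main}, and
let $I=[2T^{1/4},\frac12T^{1/2}]$. We shall find $y\in I$ with
$y/L\gg T^\eps$ and $P(y)\gg\Lambda$. This suffices. Indeed, Lemma
\ref{smd} and \eqref{pick} then give $z$ with
$\Delta((z+h)^2)-\Delta(z^2)\gg\sqrt{z/L}\,\Lambda$. Since
$(z+h)^2=z^2+z/L+h^2$, and a shift by $h^2<1$ changes $\Delta$ by
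$O(T^\eta)$, we may take $x=z^2$.

Put $S=[\log T/(200\log L)]$. If $S<S_0$, then $\Lambda\asymp\log^2L$,
and Lemma \ref{mean} gives a suitable integer
$y\in[\frac14\sqrt T,\frac12\sqrt T]$.

Suppose now that $S\ge S_0$, so that $L\le T^{1/200}$. As
$S\le\log T\le L^{2-\eps}$, Lemma \ref{set} gives a set $\cS$ with
$\Sigma(\cS)\gg\Lambda$. Let $M=2\lceil L\rceil$ and
\begin{equation}\label{fej}
\Phi(\theta)=\sum_jk_je(j\theta),\qquad k_j=\max(0,1-|j|/M).
\end{equation}
This is Fej\'er's kernel, so $0\le\Phi\le M$. With $\tau=T^{1/3}$ define,
for $y>0$,
$$
R(y)=\prod_{s\in\cS}\Phi(2y\sqrt s),\qquad
g(y)=\frac{y^{-2/3}e^{-y/\tau}}{\Gamma(1/3)\tau^{1/3}} .
$$
The function
$\psi(\xi)=\int_0^\infty g(y)e(\xi y)dy=(1-2\pi i\tau\xi)^{-1/3}$
satisfies $|\arg\psi|<\pi/6$. Since $\cos\frac{5\pi}{12}>\frac14$,
$$
\re(e^{i\pi/4}\psi(\xi))\ge\tfrac14\re\psi(\xi)\ge0 .
$$
The trigonometric polynomial $R$ is real and has nonnegative
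coefficients. Hence $\int Rg\ge1$, and for every real $\xi$
\begin{equation}\label{sector}
\int_0^\infty\cos\Big(2\pi\xi y+\frac\pi4\Big)R(y)g(y)dy
\ge\frac14\int_0^\infty\cos(2\pi\xi y)R(y)g(y)dy\ge0 .
\end{equation}

Let $1\le m\le M/2$ and $j\ge0$. Then $k_{j-m}\ge k_j$ if $j\ge m$, and
$k_{j-m}\ge\frac12$ if $j<m$. By symmetry,
$\frac12(k_{j-m}+k_{j+m})\ge\frac14k_j$ for all $j$. So for $s\in\cS$
the polynomial $(\cos(4\pi ym\sqrt s)-\frac14)R(y)$ has nonnegative
coefficients, and its integral against $g$ is nonnegative. Since
$a_{sm^2}\ne0$ implies $m\le M/2$, \eqref{sector} yields
\begin{equation}\label{res}
\int_0^\infty P(y)R(y)g(y)dy\ge\frac{\Sigma(\cS)}{16}\int_0^\infty R(y)g(y)dy .
\end{equation}

We have $P\ll L\log L$ by \eqref{ab}, and $R\le L^{2S}\le T^{1/100}$.
The mass of $g$ outside $I$ is $O(T^{-1/36})$. So the points
$y\notin I$ contribute $o(1)$ to the left side of \eqref{res}. It
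follows that $\max_IP\gg\Sigma(\cS)\gg\Lambda$, which proves Theorem 1.

\subsection{Proof of Theorem 3}

Let $\kappa=1$ if $\cE=\Delta$ and $\kappa=2\pi$ if $\cE=E$. Put
$F(z)=\cE(\kappa z^2)$ and
$$
y_0=\sqrt{T/\kappa},\qquad J=[T^{1/2+\eps/4}/U],\qquad L=\kappa(y_0+4J)/U .
$$
Then $L\asymp\sqrt T/U$ and $J\asymp LT^{\eps/4}$. By Lemmas
\ref{smd}--\ref{mean} and \eqref{pick}, there is a $z\in[y_0,y_0+3J]$
with
$$
F(z+h)-F(z)\gg\sqrt U\log^2T .
$$
The point $x=\kappa z^2$ lies in $[T,T+H]$. We have
$\kappa(z+h)^2=x+U'$, where $U'=\kappa(z+h/2)/L$, so that
$0\le U-U'\ll T^{\eps/4}$. Because $d(n)$ and $|\zeta|^2$ are nonnegative,
\begin{equation}\label{mono}
\cE(t+v)-\cE(t)\ge-Cv\log t\qquad(0\le v\le t)
\end{equation}
with $C$ absolute. So replacing $U'$ by $U$ loses only
$O(T^{\eps/4}\log T)=o(\sqrt U)$. This proves Theorem 3.

For Corollary 1, take $U=T^\theta$ and $H=T^{1+\eps}/U$ with $\eps$
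small in terms of $\theta$. Then $0\le x^\theta-U\ll T^\eps$, and we use
\eqref{mono} again.

%************************* section 7 *************************

\section{Proof of Theorem 2}

Fix $L$, let $U=\sqrt x/L$ and put $v=\sqrt x+h/2$. By Lemma
\ref{vor}(ii) and \eqref{trig}, the sums
$\sum_{n\le N}b_n\cos(4\pi v\sqrt n+\pi/4)$ approximate
$(\Delta(x+U)-\Delta(x))/\sqrt U$ in mean square, as $T\to\infty$ and
then $N\to\infty$. The numbers $\sqrt s$ are linearly independent over
$\mathbb Q$ \cite{Be}. By the Kronecker--Weyl theorem, as in \cite{HB},
$\mu_L$ exists and is the law of
$$
X=\sum_sX_s,\qquad X_s=\sum_{m\ge1}b_{sm^2}\cos\Big(2\pi m\theta_s+\frac\pi4\Big),
$$
where the $\theta_s$ are independent and uniform modulo $1$. From
$\sum_{n\le z}d^2(n)\asymp z\log^3z$ we get
$\Ex X^2=\frac12\sum b_n^2\asymp\log^3L$. Throughout this section
$$
Z=V/\log^2L\ge1,\qquad \ell=\log2Z .
$$

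\subsection{The upper bound for the tail}

By \eqref{ab}, \eqref{q1} and $d(sm^2)\le d(s)d(m^2)$, with $M_s=L/\sqrt s$,
$$
|X_s|\ll\frac{\sqrt L\,d(s)}{s^{3/4}}\sum_m\frac{d(m^2)}{m^{3/2}}
\min\Big(1,\frac m{M_s}\Big)\ll\frac{d(s)}{\sqrt s}\log^2L .
$$
Write this as $|X_s|\le\beta_s=Cd(s)s^{-1/2}\log^2L$. Using
$\min(1,w)\le w^{1-\eps/8}$ with $w=n/L^2$, we also find
$$
v_s:=\Ex X_s^2\ll L^{-1+\eps/4}\sum_m\frac{d^2(sm^2)}{(sm^2)^{1/2+\eps/8}}
\ll L^{-1+\eps/4}s^{-1/2}.
$$
Let $0<\lambda\le L^{1-\eps}$. As $X_s$ has mean zero,
$$
\log\Ex e^{\lambda X_s}\le\min\big(\lambda\beta_s,\ \lambda^2v_se^{\lambda\beta_s}\big).
$$
We sum this over three ranges of $s$.

(i) The $s$ with $\lambda\beta_s\le1$ contribute
$\ll\lambda^2\Ex X^2\ll\lambda^2\log^3L$.

(ii) If $1<\lambda\beta_s\le\frac\eps4\log L$, then $s\le L^{2-\eps}$.
These $s$ contribute
$\ll\lambda^2L^{-1+\eps/2}\sum_{s\le L^{2-\eps}}s^{-1/2}\ll\lambda^2$.

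(iii) If $\lambda\beta_s>\frac\eps4\log L$, then $s\in\cA(z)$ with
$\sqrt z=4C\eps^{-1}\lambda\log L$. By Lemma \ref{count} these $s$
contribute $\ll\lambda^2\log^3L\,\log^3(2+\lambda\log L)$.

Take $\lambda=\delta V/(\ell^3\log^3L)$ with $\delta>0$ small. Then
$\lambda\log L=\delta Z/\ell^3$. By independence and Fatou's lemma,
$\log\Ex e^{\lambda X}\le C_1\lambda^2\ell^3\log^3L$, where $C_1$ does
not depend on $\delta$. For $\delta\le1/(2C_1)$, Markov's inequality gives
$$
\mathbb P(X>V)\le\exp\Big(-\frac{\delta V^2}{2\ell^3\log^3L}\Big).
$$

\subsection{The lower bound for the tail}

Let $S=C_2Z^2/\ell^3$ with $C_2$ a large constant. Then
$S_0\le S\le L^{2-\eps}$ and $\log S\gg\ell$. So Lemma \ref{set} gives a
set $\cS$ with $\Sigma(\cS)\ge6V$. With $M$ and $\Phi$ as in
\eqref{fej}, put $R=\prod_{s\in\cS}\Phi(\theta_s)$. Then $\Ex R=1$ and
$0\le R\le M^S$.

Let $X^{(u)}$ be $X$ with each $\theta_s$ replaced by
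$\theta_s+u\sqrt s/L$. It has the same law as $X$, and
$$
\int_{\mathbb R}K(u)\,\Ex(X^{(u)}R)\,du
=\frac1{\sqrt2}\sum_{s\in\cS}\sum_mk_ma_{sm^2}
\ge\frac{\Sigma(\cS)}{2\sqrt2}\ge2V .
$$
Choose $u$ with $\Ex(X^{(u)}R)\ge2V$. The event $X^{(u)}\le V$
contributes at most $V$ to this expectation. By Cauchy's inequality,
$$
V\le M^S(\Ex X^2)^{1/2}\,\mathbb P(X>V)^{1/2}.
$$
As $V^2\ge\Ex X^2$ for large $L$, we obtain
$$
-\log\mathbb P(X>V)\le2S\log M\ll\frac{V^2}{\ell^3\log^3L}.
$$
This completes the proof of Theorem 2.

%************************* section 8 *************************

\section{Proof of Theorem 4}

Write $D(x)=\cE(x+U)-\cE(x)$. The upper bound in \eqref{low} follows
from \eqref{jut} and H\"older's inequality. For the lower bounds it is
enough to treat $p=4/3$. Indeed, larger $p$ then follow by monotonicity
of means, and smaller $p$ by H\"older's inequality between the exponents
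$p$ and $2$, together with \eqref{jut}. Put
$$
\|F\|_p=\Big(\frac2T\int_T^{3T/2}|F(x)|^pdx\Big)^{1/p},
$$
and fix a smooth function $w\ge0$, supported in $(1,3/2)$, with $\int w=1$.

\subsection{Correlation with rational frequencies}

For coprime positive integers $a,q$ define
$$
\lambda(a,q)=\frac aq\quad(\cE=\Delta),\qquad
\lambda(a,q)=\frac1{2\pi}\log\Big(1+\frac aq\Big)\quad(\cE=E).
$$

\begin{lem}\label{corr}
Let $T$ be large, $U\ge T^\eps$, $4U<q/a\le8U$ and $q\le T^{2/5}$. With
$\lambda=\lambda(a,q)$,
$$
\re\int w\Big(\frac xT\Big)D(x)e\Big(\lambda\Big(x+\frac U2\Big)\Big)dx
\gg\frac{TU\log T}q .
$$
\end{lem}

\begin{proof}
Write $D(x)=\int_{x<v\le x+U}d\cE(v)$ and $x=v-U/2+u$. The integral becomes
$$
\int_{-U/2}^{U/2}e(\lambda u)I(u)du,\qquad
I(u)=\int w\Big(\frac{v-U/2+u}T\Big)e(\lambda v)\,d\cE(v).
$$
Since $\lambda U\le1/4$, it suffices to prove that
\begin{equation}\label{iu}
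I(u)=\frac Tq\Big(\log\frac T{q^2}+O(1)\Big).
\end{equation}
One integration by parts shows that the smooth main term in the
definition of $\cE$ contributes $O(U\log T)=O(T/q)$.

Let $\cE=\Delta$. For $Y\asymp T$,
$$
\sum_{n\le Y}d(n)e\Big(\frac{an}q\Big)
=2\sum_{m\le\sqrt Y}\ \sum_{m<k\le Y/m}e\Big(\frac{amk}q\Big)+O(\sqrt Y).
$$
The terms with $q\nmid m$ give $O(\sqrt Y\log q)$. Those with $q\mid m$
give $(Y/q)(\log(Y/q^2)+O(1))$. Now \eqref{iu} follows by partial summation.

Let $\cE=E$, so that $e(\lambda v)=(q'/q)^{iv}$ with $q'=q+a$. We insert
Lemma \ref{afe}. Its error term gives $O(T^{1/3})$, and the terms with
$mn>T^{11/10}$ are negligible. For the other terms with $q'm\ne qn$ we have
$$
|\log(q'm/qn)|\gg(qq'mn)^{-1/2}\gg T^{-19/20},
$$
so these are negligible by repeated integration by parts. The terms
$m=qj$, $n=q'j$ sum to
$$
\frac2{\sqrt{qq'}}\sum_{j\ge1}\frac1jW\Big(\frac{2\pi qq'j^2}v\Big)
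=\frac1q\Big(\log\frac T{q^2}+O(1)\Big).
$$
This proves \eqref{iu}.
\end{proof}

\subsection{The lower bound in the whole range}

Let $\delta>0$ be arbitrarily small, and let $\eta$ be small in terms of
$\delta$.

\smallskip

{\bf Step 1.} {\it The range $U\le T^{1/3}$.} Put
$$
G(x)=\sum_{4U<q\le8U}e(\lambda(1,q)(x+U/2)).
$$
Lemma \ref{corr} and H\"older's inequality give
$\|D\|_{4/3}\|G\|_4\gg U\log T$. Note that $1/T\le U^{-3}$ and
$\log(1+1/q)=2/(2q+1)+O(U^{-3})$. By Lemma \ref{maj}, $\|G\|_4^4$ is
therefore bounded by a constant times the number of solutions of
$$
n_1^{-1}+n_2^{-1}-n_3^{-1}-n_4^{-1}\ll U^{-3},
$$
where $n_j=q_j$ for $\Delta$ and $n_j=2q_j+1$ for $E$. By Lemma \ref{rs}
with $\alpha=-1$, this number is $O(U^{2+\eta})$. Hence
$\|D\|_{4/3}\gg U^{1/2}T^{-\eta}$.

\smallskip

{\bf Step 2.} {\it The range $U\ge T^{1/3+\delta}$.} Let
$N=T^{1+\delta}/U^2\le T^{1/3}$. Let $D_1$ be the increment over
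$[x,x+U]$ of $\Delta_N(x)$ or of $2\pi\Delta_N^*(x/2\pi)$, as
appropriate. By Lemma \ref{vor}(ii),
$\|D-D_1\|_2\ll U^{1/2}T^{-\delta/4+\eta}$. Together with \eqref{jut},
this gives $\int_T^{3T/2}DD_1\,dx\gg TU$.

Let $F$ be the part of the Voronoi sum with $N_1<n\le2N_1$. Apply Lemma
\ref{maj} in the variable $\sqrt x$ and Lemma \ref{rs} with
$\alpha=1/2$, noting that $N_1^{7/2}T^{-1/2}\le N_1^2$. The fourth power
means of $F$ and $F'$ over $[T,2T]$ are then
$O(T^{1/4+\eta}N_1^{-1/4})$ and $O(T^{-1/4+\eta}N_1^{1/4})$. Thus
$$
\|F(\cdot+U)-F\|_4\ll T^\eta\min\big((T/N_1)^{1/4},\,U(N_1/T)^{1/4}\big)
\le T^\eta U^{1/2}.
$$
Summing over dyadic $N_1$, we get $\|D_1\|_4\ll U^{1/2}T^{2\eta}$.
H\"older's inequality now gives $\|D\|_{4/3}\gg U^{1/2}T^{-2\eta}$.

\smallskip

{\bf Step 3.} {\it The range $T^{1/3}<U<T^{1/3+\delta}$.} Let
$k=\lceil T^\delta\rceil$. Step 2 applies with $kU$ in place of $U$, and
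$$
\cE(x+kU)-\cE(x)=\sum_{0\le j<k}D(x+jU).
$$
By Minkowski's inequality, the mean of order $4/3$ of $D$ over $[T,2T]$
is $\gg k^{-1}(kU)^{1/2}T^{-2\eta}\gg U^{1/2}T^{-\delta}$.

Since $\delta$ is arbitrary, \eqref{low} follows.

\subsection{The exact order for $U\le T^{1/4-\eps}$}

Put $A=U^\eta$. Let $\mathcal F$ be the set of pairs $(a,q)$ with
$$
q=r\varpi,\qquad\varpi\text{ prime},\qquad a,r\le A,\qquad(a,r)=1,\qquad
4U<q/a\le8U .
$$
Here $\varpi>4U/A>A$. So $(a,q)=1$, and $q$ determines $r$ and $\varpi$.
By Chebyshev's estimates,
\begin{equation}\label{om}
\Xi:=\sum_{(a,q)\in\mathcal F}\frac1{q^2}\asymp\frac1{U\log T}
\sum_{\substack{a,r\le A\\(a,r)=1}}\frac1{ar}\asymp\frac{\log T}U .
\end{equation}
This time we take
$$
G(x)=\sum_{(a,q)\in\mathcal F}q^{-1}e(\lambda(a,q)(x+U/2)).
$$
By Lemma \ref{corr}, $\|D\|_{4/3}\|G\|_4\gg\Xi\,U\log T$. We shall show that
\begin{equation}\label{g4}
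\|G\|_4^4\ll\Xi^2 .
\end{equation}
By \eqref{om} this gives $\|D\|_{4/3}\gg U^{1/2}\log^{3/2}T$, as required.

Write $\lambda_i=\lambda(a_i,q_i)$. If
$\lambda_1+\lambda_2-\lambda_3-\lambda_4$ is not zero, then its modulus
is $\gg(UA)^{-4}\ge T^{-1+\eps}$. In Lemma \ref{maj} we therefore need
only the solutions of
\begin{equation}\label{rel}
\lambda_1+\lambda_2=\lambda_3+\lambda_4 .
\end{equation}
The diagonal solutions, with
$\{\lambda_1,\lambda_2\}=\{\lambda_3,\lambda_4\}$, contribute at most
$2\Xi^2$. We claim that there are $O(UA^{17})$ others. Each has weight
$O(U^{-4})$, so the claim implies \eqref{g4}.

The prime $\varpi_i$ divides $q_i$ but neither $a_i$ nor $q_i+a_i$.
Hence \eqref{rel} forces it to divide $q_j$ or $q_j+a_j$ for some
$j=j(i)\ne i$. Thus
\begin{equation}\label{link}
q_{j(i)}=\frac{r_i'}{r_i}q_i-e_i,\qquad e_i\in\{0,a_{j(i)}\},\quad
1\le r_i'\le3A^2\qquad(1\le i\le4).
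\end{equation}
Fix all $a_i,r_i,r_i',e_i$ and $j(i)$, which can be done in $O(A^{16})$
ways. The graph on $\{1,2,3,4\}$ with edges $\{i,j(i)\}$ has no isolated
vertex. If it is connected, then $q_1\le8UA$ determines the solution.

Otherwise the graph has two components, $\{1,j\}$ and $\{k,l\}$. Fix
$q_k$, and hence $q_l$, in $O(UA)$ ways. By \eqref{link}, $q_j$ is an
increasing linear function of $q_1$, and \eqref{rel} prescribes the
value of $\lambda_1\pm\lambda_j$. Now $\lambda_1\pm\lambda_j$ (for
$\Delta$), or $\exp(2\pi(\lambda_1\pm\lambda_j))$ (for $E$), is a
rational function of $q_1$ of degree at most $2$. If it is not constant,
there are at most two values of $q_1$. If it is constant, letting
$q_1\to\infty$ shows that $\lambda_1\pm\lambda_j=0$. Then the sign is
negative and the solution is diagonal. This proves the claim, and with
it Theorem 4.

Finally we prove Corollary 2. Put $\sigma=\sqrt U\log^{3/2}T$. We have
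$$
\int_T^{2T}D(x)dx=\int_{2T}^{2T+U}\cE(x)dx-\int_T^{T+U}\cE(x)dx\ll UT^{1/2}.
$$
So Theorem 4 with $p=1$ gives $\int_T^{2T}\max(\pm D,0)\,dx\gg T\sigma$
for each sign. If $c$ is small, at least half of this integral comes
from the set where $\pm D\ge c\sigma$. By Cauchy's inequality and
\eqref{jut}, that set has measure $\gg T$.

\end{document}
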